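\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}_U}

\begin{document}
\title[Entropy and the weighted Laplacian]{Heat kernel entropy and the bottom spectrum of the weighted Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g,e^{-f}dv)$ be complete with $Ric_f\geq-(n-1)$, and let $f$ have linear growth rate $a$. Munteanu and Wang proved that $h=2\sqrt{\lambda_1(\Delta_f)}$ is at most $n-1+a$. We prove that $h(h-a)\leq n(n-1)$, while a weighted hyperbolic space has $h(h-a)=(n-1)^2$. When $|\nabla f|\leq a$, we show that $h=n-1+a$ is impossible for every $a>0$. In this case the hyperbolic value is asymptotically optimal for large $a$, and is exactly optimal on surfaces if $a\leq1/\sqrt2$.

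We also obtain a gradient estimate for positive $f$-harmonic functions which is optimal up to an absolute factor, and we determine, up to a bounded error, the growth of the potential of an expanding Ricci soliton.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g,e^{-f}dv)$ is a complete connected smooth metric measure space of dimension $n\geq2$. Its weighted Laplacian and Bakry-\'Emery curvature are
\[
\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle,\qquad Ric_f=Ric+Hess(f).
\]
We fix $o\in M$ and put $r=d(o,\cdot)$. The linear growth rate of $f$ is the infimum of those $\alpha\geq0$ for which $|f|-\alpha r$ is bounded above. It is convenient to express the bottom spectrum of $-\Delta_f$ as
\[
\lambda_1(\Delta_f)=\frac{h^2}{4},\qquad h\geq0.
\]

Suppose that $Ric_f\geq-(n-1)$. For constant $f$, Cheng's theorem \cite{C} gives $h\leq n-1$. For $f$ of linear growth rate $a$, Munteanu and Wang \cite[Theorem 1.2]{MW} used volume comparison to prove
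\begin{equation}\label{old}
h\leq n-1+a,\qquad\text{equivalently}\qquad h(h-a)\leq(n-1)^2+(n-1)a.
\end{equation}
Su and Zhang \cite{SZ} obtained the same bound when $|\nabla f|\leq a$; see also Wu \cite{Wu}. We know of no later improvement under either hypothesis.

The estimate is sharp at $a=0$. For $a>0$ the natural model is the hyperbolic space $\mathbb R\times\mathbb R^{n-1}$ with
\begin{equation}\label{model}
g=dt^2+e^{2ct}|dx|^2,\qquad f=-at,\qquad c\big((n-1)c+a\big)=n-1,\quad c>0.
\end{equation}
Here $|\nabla f|=a$ and $Ric_f=-(n-1)c^2g-ac(g-dt^2)\geq-(n-1)g$. With $h_*=(n-1)c+a$ we have $\Delta_f=\partial_t^2+h_*\partial_t+e^{-2ct}\Delta_x$. The positive eigenfunction $e^{-h_*t/2}$ shows that $h\geq h_*$, and cutting it off shows that $h=h_*$. Thus the model satisfies
\[
h_*(h_*-a)=(n-1)^2.
\]
Our main result says that $h(h-a)$ is always bounded independently of $a$, by nearly this constant.

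\begin{theorem}\label{Main}
Assume that $Ric_f\geq-(n-1)$ and that $f$ has linear growth rate $a$. Then $h(h-a)\leq n(n-1)$, that is,
\[
\lambda_1(\Delta_f)\leq\frac1{16}\Big(a+\sqrt{a^2+4n(n-1)}\Big)^2.
\]
\end{theorem}

This is stronger than (\ref{old}) whenever $a>1$. It exceeds the bottom spectrum of the model by at most $\frac{n-1}2$, whereas the excess of (\ref{old}) is asymptotic to $\frac{n-1}2\,a$ as $a\to\infty$.

If the gradient of $f$ is bounded, we can get closer to the model for both small and large $a$.

\begin{theorem}\label{Bounded}
Assume that $Ric_f\geq-(n-1)$ and $|\nabla f|\leq a$, where $a>0$. Then
\[
h(h-a)<(n-1)^2+2a\qquad\text{and}\qquad h(h-a)\leq(n-1)^2+\frac{25n^2(n-1)^2}{a^2}.
\]
\end{theorem}

Consequently, the supremum of $\lambda_1(\Delta_f)$ over this class is $\frac14a^2+\frac12(n-1)^2+O(a^{-2})$ as $a\to\infty$. On surfaces we find the supremum exactly for a range of $a$.

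\begin{theorem}\label{Surface}
Assume that $n=2$, $Ric_f\geq-1$ and $|\nabla f|\leq a\leq1/\sqrt2$. Then
\[
\lambda_1(\Delta_f)\leq\frac1{16}\Big(a+\sqrt{a^2+4}\Big)^2,
\]
and equality holds on the model (\ref{model}).
\end{theorem}

Extending work of Li and Wang \cite{LW}, the papers \cite{MW,SZ} studied equality in (\ref{old}) for $n\geq3$ and $|\nabla f|\leq a$. By \cite[Theorem 1.3]{MW}, either $M$ has only one end, or $f$ is constant and $M$ is a warped product. It turns out that $f$ is constant regardless of the number of ends.

\begin{corollary}\label{Rigid}
Assume that $Ric_f\geq-(n-1)$ and $|\nabla f|\leq a$. If $\lambda_1(\Delta_f)=\frac14(n-1+a)^2$, then $a=0$.
\end{corollary}

These results suggest that $h\leq h_*$ for all $n$ and $a$ under linear growth alone. We have not been able to prove or disprove this. Also, when $0<a\leq1$, our improvements of (\ref{old}) require the gradient bound.

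To prove Theorem \ref{Main}, we estimate the entropy of the heat kernel with respect to the \emph{unweighted} volume. It grows at rate at least $h(h-a)$. On the other hand, it never exceeds the entropy of the Gaussian expander of the same dimension, whose rate is $n(n-1)$. The lower bound follows the ideas of Kaimanovich \cite{Ka} and Ledrappier \cite{Le} relating entropy, speed and spectrum. The upper bound comes from differentiating in the base point of the heat kernel, as Bamler \cite[Sections 4 and 5]{Ba} does for the Nash entropy of a Ricci flow. The resulting Fisher metric has recently been studied by Chow and Koirala \cite{CK} and used by Koirala \cite{Ko} for volume growth. The point here is that its trace involves the topological dimension $n$, although $Ric_f$ carries no dimension parameter.

We also sharpen two other estimates of \cite{MW}. The first was proved there with an unspecified constant $C(n,a)$.

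\begin{theorem}\label{Gradient}
Assume that $Ric_f\geq-(n-1)$ and that $|f(x)-f(y)|\leq a$ whenever $d(x,y)\leq1$. Then every positive $f$-harmonic function $u$ on $M$ satisfies
\[
|\nabla\log u|\leq15(n-1+a).
\]
\end{theorem}

Only the absolute factor can be improved, since $u=e^{-h_*t}$ is $f$-harmonic on the model and $h_*\geq\frac12(n-1+a)$.

The second concerns expanding gradient Ricci solitons, $Ric_f=-\frac12g$. We normalize $f$ by $S+|\nabla f|^2=-f$, where $S$ is the scalar curvature. For nonconstant $f$, \cite[Theorem 1.5]{MW} places the maximum of $-f$ on $\partial B_o(r)$ between $\frac14r^2-Cr^{3/2}\sqrt{\ln r}$ and $\frac14r^2+Cr$. We close this gap and obtain a counterpart of the estimate of Cao and Zhou \cite{CZ} for shrinking solitons.

\begin{theorem}\label{Potential}
On a complete expanding gradient Ricci soliton with $f$ nonconstant, there is a constant $c\in\mathbb R$ such that
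\[
\max_{\partial B_o(r)}(-f)=\frac14(r-c)^2+O(1)\qquad\text{as }r\to\infty.
\]
\end{theorem}

Section \ref{S2} contains the entropy comparison theorem and the proof of Theorem \ref{Main}. Theorem \ref{Bounded} is proved in Section \ref{S3}, and Theorem \ref{Surface} and Corollary \ref{Rigid} in Section \ref{S4}. Sections \ref{S5} and \ref{S6} are devoted to Theorems \ref{Gradient} and \ref{Potential}, respectively.

\section{Entropy comparison theorem}\label{S2}

In this section $Ric_f\geq-K$ with $K>0$, and we set
\[
d\mu=e^{-f}dv,\qquad\kappa(t)=\frac{K}{1-e^{-2Kt}}.
\]
Let $P_t=e^{t\Delta_f}$ and let $p(x,y,t)$ be its kernel with respect to $\mu$. Let $X_t$ be the diffusion generated by $\Delta_f$ starting at $o$, and $\sigma_i$ its exit time from $B_o(i)$. We recall two standard consequences of the curvature bound.

First, $P_t1=1$, so that $\sigma_i\to\infty$, and every bounded $u\geq0$ satisfies the reverse logarithmic Sobolev inequality \cite[Theorem 5.5.2]{BGL}
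\begin{equation}\label{RLS}
|\nabla P_tu|^2\leq2\kappa(t)\,P_tu\,\big(P_t(u\log u)-P_tu\log P_tu\big).
\end{equation}

Second, the heat flow is the Wasserstein gradient flow of the entropy \cite{AGS,AGMR}. In particular, with $p=p(o,\cdot,t)$, the measures $p\,d\mu$ have finite second moments and are continuous in $t$ for the quadratic Wasserstein distance. The function $\int p\log p\,d\mu$ is finite and locally absolutely continuous for $t>0$, and for almost every $t$,
\begin{equation}\label{deB}
\frac d{dt}\int_Mp\log p\,d\mu=-I(t),\qquad I(t):=\int_M\frac{|\nabla p|^2}{p}\,d\mu.
\end{equation}

For a probability measure $\varrho\,dv$ we write $\cH(\varrho\,dv)=-\int\varrho\log\varrho\,dv$. If $|f|\leq C(1+r^2)$, then
\[
\cH(t):=\cH(p\,d\mu)=-\int_Mp\log p\,d\mu+\int_Mfp\,d\mu
\]
is finite and continuous. We begin with a lower bound for it.

\begin{lemma}\label{Lower}
Let $|f|\leq C(1+r^2)$, and let $\psi$ be a Lipschitz function with $f\geq-\psi$ and $|\nabla\psi|\leq h$. Put $b(t)^2=\int|\nabla\psi|^2p\,d\mu$. Then there is a constant $C'$ such that
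\[
\cH(T)\geq h\int_1^T\big(h-b(t)\big)\,dt-C'\qquad\text{for all }T\geq1.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lower}]
We have $\cH(t)\geq-\int p(\log p+\psi)\,d\mu$. By (\ref{deB}) and integration by parts, the right side has derivative
\[
I+\int_M\langle\nabla\psi,\nabla p\rangle\,d\mu\geq\sqrt I\,(\sqrt I-b).
\]
Testing the variational principle for $\lambda_1(\Delta_f)$ with $\sqrt p$ gives $\sqrt I\geq h\geq b$. So the derivative is at least $h(h-b)$.
\end{proof}

The next two lemmas concern the dependence of the kernel on its base point.

\begin{lemma}\label{Score}
Fix $x\in M$ and $t>0$, and let $w(y)=\nabla_x\log p(x,y,t)$. For every $V\in T_xM$,
\[
\int_Me^{\langle V,w\rangle}p\,d\mu(y)\leq e^{\kappa(t)|V|^2/2}.
\]
Consequently $\int\langle V,w\rangle^2p\,d\mu\leq\kappa(t)|V|^2$ and $\int|w|^2p\,d\mu\leq n\kappa(t)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Score}]
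We may assume $V\neq0$. Let $B$ be a ball and $u=1_Be^{\langle V,w\rangle}$. Put $Z=P_tu(x)$ and $A=Z^{-1}\int u\langle V,w\rangle p\,d\mu$. Since $\nabla P_tu(x)=\int uwp\,d\mu$, inequality (\ref{RLS}) gives $A^2\leq2\kappa|V|^2(A-\log Z)$. Hence
\[
\log Z\leq A-\frac{A^2}{2\kappa|V|^2}\leq\frac{\kappa|V|^2}2.
\]
Let $B$ exhaust $M$. The remaining claims follow by expanding at $V=0$.
\end{proof}

For probability densities $k,k_0$ with respect to $\mu$, let $D(k\|k_0)=\int k\log(k/k_0)\,d\mu\geq0$ be the relative entropy. By Jensen's inequality, for positive $G$,
\begin{equation}\label{DV}
D(k\|k_0)\geq\int_Mk\log G\,d\mu-\log\int_MGk_0\,d\mu.
\end{equation}

\begin{lemma}\label{Info}
Let $k(x,y,t)$ be smooth and positive for $t>0$, solve $\partial_tk=\Delta_fk$ in $(x,t)$, and satisfy $\int k\,d\mu(y)=1$. For $0<T'<T$ and $\sigma=\min(\sigma_i,T')$,
\[
\E\,D\big(k(X_\sigma,\cdot,T-\sigma)\,\|\,k(o,\cdot,T)\big)=\E\int_0^\sigma\!\!\int_M\frac{|\nabla_xk|^2}{k}(X_t,y,T-t)\,d\mu(y)\,dt.
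\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Info}]
Fix $y$ and put $k_0=k(o,y,T)$. The function $k\log(k/k_0)-k+k_0$ is nonnegative and vanishes at $(o,T)$. Applying $\Delta_f-\partial_t$ to it gives $|\nabla_xk|^2/k$. Use Dynkin's formula, and then integrate in $y$ by Tonelli's theorem.
\end{proof}

We can now prove the comparison theorem. Equality holds in it on $\mathbb R^n$ with $f=-\frac K2|x|^2$.

\begin{theorem}\label{Entropy}
If $Ric_f\geq-K$ and $|f|\leq C(1+r^2)$, then for all $T>0$,
\[
\cH(T)\leq\frac n2\log\frac{2\pi e\,(e^{2KT}-1)}{K}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Entropy}]
Define
\[
e_i(T)=\E\Big[1_{\{\sigma_i<T\}}\log^+\frac1{T-\sigma_i}\Big].
\]
For each $T_1$ we have $\int_0^{T_1}e_i(T)\,dT\leq\mathbb P(\sigma_i<T_1)\to0$. Along a subsequence, therefore, $e_i(T)\to0$ for almost every $T$. By continuity of $\cH$, it suffices to treat such $T$.

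Let $\Gamma(t)=\frac n2\log\frac{e^{2Kt}-1}{2K}$, so that $\Gamma'=n\kappa$ and $\Gamma(t)\geq\frac n2\log t$. Write
\[
\varrho=p(o,\cdot,T)e^{-f},\qquad D(x,t)=D\big(p(x,\cdot,t)\,\|\,p(o,\cdot,T)\big).
\]
For $\sigma=\min(\sigma_i,T-\varepsilon)$, Lemmas \ref{Score} and \ref{Info} give
\begin{equation}\label{stop}
\E\big[D(X_\sigma,T-\sigma)+\Gamma(T-\sigma)\big]\leq\Gamma(T).
\end{equation}

We claim that, uniformly for $x\in\overline{B_o(i)}$ as $\varepsilon\to0$,
\begin{equation}\label{local}
D(x,\varepsilon)+\Gamma(\varepsilon)\geq-\log\varrho(x)-\frac n2\log(4\pi e)-o(1).
\end{equation}
Choose $\iota>0$ smaller than the injectivity radius at all such $x$. Let $\zeta$ be smooth and nondecreasing, equal to the identity near $0$ and constant on $[\iota^2,\infty)$. Put
\[
\varphi_x=\zeta\big(d(x,\cdot)^2\big),\qquad G=(4\pi\varepsilon)^{-n/2}e^{-\varphi_x/4\varepsilon}.
\]
Then $\int G\varrho\,dv\to\varrho(x)$. Moreover, $\varphi_x$ is smooth and constant outside a compact set, with $\varphi_x(x)=0$ and $\Delta_f\varphi_x(x)=2n$. Hence $P_\varepsilon\varphi_x(x)=2n\varepsilon+O(\varepsilon^2)$. Both statements are uniform in $x$, so (\ref{DV}) yields (\ref{local}).

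In (\ref{stop}), use (\ref{local}) on the event $\{\sigma_i\geq T-\varepsilon\}$ and $D\geq0$ on its complement. Letting $\varepsilon\to0$, we obtain
\[
\E\big[-1_{\{\sigma_i\geq T\}}\log\varrho(X_T)\big]\leq\Gamma(T)+\frac n2\log(4\pi e)+\frac n2e_i(T).
\]
The variable $-\log\varrho(X_T)$ is integrable with mean $\cH(T)$. Letting $i\to\infty$ along the subsequence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume $h>a$. For $a<\alpha<h$, choose $\beta$ with $|f|\leq\alpha r+\beta$. Lemma \ref{Lower} with $\psi=\alpha r+\beta$ and Theorem \ref{Entropy} with $K=n-1$ give
\[
h(h-\alpha)\leq\liminf_{T\to\infty}\frac{\cH(T)}T\leq n(n-1).
\]
Now let $\alpha\to a$.
\end{proof}

\section{Weights with bounded gradient}\label{S3}

In this section we prove Theorem \ref{Bounded}. Put $K=n-1$. We assume that $Ric_f\geq-K$, $|\nabla f|\leq a$ and $h>a>0$, since there is nothing to prove when $h\leq a$.

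We first average the heat kernel in time so that it becomes almost $f$-harmonic. Fix $0<\delta<1$ and $\chi\in C_0^\infty(0,\infty)$ with $\int\chi^2=1$ and $4\int(\chi')^2\leq\delta^2$. Define
\[
k(x,y,t)=\int_0^\infty p(x,y,t+\tau)\chi^2(\tau)\,d\tau.
\]
Write $\kappa=K+\delta$, and choose $t_0\geq1$ with $\kappa(t_0)\leq\kappa$. For $t\geq t_0$, with spatial derivatives taken in $x$, set
\[
w=\nabla\log k,\quad s=|w|,\quad H=Hess(\log k),\quad\omega=\partial_t\log k,\quad Y=\langle\nabla f,w\rangle.
\]
The heat equation becomes
\begin{equation}\label{trace}
\tr H=Y+\omega-s^2.
\end{equation}

Let $E$ denote integration in $y$ against the probability measure $k\,d\mu$. Lemma \ref{Score} and Jensen's inequality give the first of the bounds
\begin{equation}\label{mgf}
Ee^{\langle V,w\rangle}\leq e^{\kappa|V|^2/2},\qquad E\omega^2\leq\delta^2.
\end{equation}
The second follows by applying the Cauchy-Schwarz inequality to $\partial_tk=-2\int p\chi\chi'\,d\tau$. In particular, $E(w\otimes w)\leq\kappa g$. Averaging the first bound over a centered Gaussian vector $V$ of covariance $(2\kappa)^{-1}g$ gives $Ee^{s^2/4\kappa}\leq2^{n/2}$. So all moments of $s$ are bounded uniformly in $x,t,\delta$. Also $Ee^{s^2/4n\kappa}\leq\sqrt2$, which implies
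\begin{equation}\label{four}
Es^4\leq16n^2\kappa^2.
\end{equation}

For a function $\Psi(x,y,t)$, define the average
\[
[\Psi]=\frac1T\,\E\int_0^T(E\Psi)(X_t,t_0+T-t)\,dt.
\]
Below, $O(1/T)$ refers to $T\to\infty$ with $\delta$ fixed. Let $\cL=\Delta_f+2\langle w,\nabla\,\cdot\,\rangle-\partial_t$. If $\Psi\geq0$ and $\cL\Psi\geq\Phi$, and if both $E\Psi$ and $E\max(-\Phi,0)$ are bounded, then
\begin{equation}\label{avg}
[\Phi]\leq O(1/T).
\end{equation}
Indeed, $(\Delta_f-\partial_t)(k\Psi)=k\cL\Psi$. One applies Dynkin's formula up to time $\min(\sigma_i,T)$ for each $y$, integrates in $y$, and lets $i\to\infty$.

\begin{lemma}\label{Rate}
We have
\[
[s^2]\geq h(h-a)+\frac{ah}2\Big[1-\frac{|\nabla f|^2}{a^2}\Big]-O(1/T).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Rate}]
Let $k_x=k(x,\cdot,t_0)$ and $\bar k=k(o,\cdot,t_0+T)$. The semigroup property gives $\E k_{X_T}=\bar k$. By Lemma \ref{Info} and Fatou's lemma,
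\[
T[s^2]\geq\E\,D(k_{X_T}\|\bar k)=\cH(\bar k\,d\mu)-\E\,\cH(k_{X_T}\,d\mu).
\]

We show that $\cH(k_x\,d\mu)$ is bounded above independently of $x$. Put $d=d(x,\cdot)$. The comparison theorem of Wei and Wylie \cite[Theorem 1.1]{WW} gives
\[
\Delta_fd\leq K\coth d+a,\qquad\text{hence}\qquad\Delta d\leq K\coth d+2a.
\]
With $A=K+2a+1$, the second inequality implies $\int e^{-Ad}\,dv\leq C(n,a)$. The first implies $\Delta_f\sqrt{1+d^2}\leq C(n,a)$ in the sense of distributions, so $P_td(x)\leq C(n,a)(1+t)$. Therefore, by Jensen's inequality,
\[
\cH(k_x\,d\mu)\leq A\int_Md\,k_x\,d\mu+\log\int_Me^{-Ad}\,dv\leq C.
\]

On the other hand, concavity of the entropy and Lemma \ref{Lower} with $\psi=-f$ give
\[
\cH(\bar k\,d\mu)\geq\int_0^\infty\cH(t_0+T+\tau)\chi^2(\tau)\,d\tau\geq h\int_1^T(h-b(t))\,dt-C,
\]
where $b(t)^2=\E|\nabla f|^2(X_t)$. The lemma follows from $a-b\geq(a^2-b^2)/2a$.
\end{proof}

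\begin{proof}[Proof of Theorem \ref{Bounded}]
The Bochner formula reads
\begin{equation}\label{Boch}
\cL s^2=2|H|^2+2Ric_f(w,w)\geq2|H|^2-2Ks^2.
\end{equation}

We begin with the first inequality. Fix a real number $j\geq1$ and put $\vartheta=K\big(K+\frac1{2j+1}\big)$. Where $w\neq0$, let $e=w/s$. Then
\[
|H|^2+2j|He|^2\geq(2j+1)H_{ee}^2+\frac{(\tr H-H_{ee})^2}{n-1}\geq\frac K\vartheta(\tr H)^2\geq K(-2\tr H-\vartheta).
\]
By the chain rule, (\ref{Boch}) and (\ref{trace}),
\begin{align}
\cL s^{2j+2}&\geq2(j+1)s^{2j}\big(|H|^2+2j|He|^2-Ks^2\big)\notag\\
&\geq2(j+1)K\,s^{2j}\big(s^2-2Y-\vartheta-2\omega\big).\label{power}
\end{align}
The last bound also holds where $w=0$.

Let $N>\vartheta$ be the solution of $N=\vartheta+2j\kappa a^2/N$. We claim that at every $(x,t)$,
\begin{equation}\label{claim}
E\big(s^{2j}(s^2-2Y-\vartheta)\big)\geq N^j(Es^2-N).
\end{equation}
Put $Z=(Es^{2j})^{1/j}\geq Es^2$. The claim is trivial if $Z=0$. Otherwise let $\Theta=s^{2j}/Z^j$ and $q=E(\Theta s^2)$. Since $E\Theta=1$, Jensen's inequality gives $E(\Theta\log\Theta)\leq j\log(q/Z)$. By (\ref{DV}) and (\ref{mgf}),
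\[
E(\Theta\langle V,w\rangle)\leq E(\Theta\log\Theta)+\frac\kappa2|V|^2.
\]
Taking $V=\frac{2j}N\nabla f$, we find $2E(\Theta Y)\leq N\log(q/Z)+N-\vartheta$. Thus
\[
q-2E(\Theta Y)-\vartheta\geq q-N-N\log\frac qZ\geq N\log\frac ZN.
\]
Multiply by $Z^j$. Using $\xi\log\xi\geq\xi-1$ with $\xi=(Z/N)^j$, and then $j\geq1$, we get
\[
Z^jN\log\frac ZN\geq\frac{N^{j+1}}j\Big(\Big(\frac ZN\Big)^j-1\Big)\geq N^j(Z-N).
\]
This proves (\ref{claim}).

By (\ref{mgf}) and the moment bounds, $E|s^{2j}\omega|\leq C(n,j)\delta$. So (\ref{avg}), (\ref{power}) and (\ref{claim}) give
\[
[s^2]\leq N+C(n,j)\delta+O(1/T).
\]
Apply Lemma \ref{Rate}, let $T\to\infty$, and then let $\delta\to0$. As $N\geq K^2$, we conclude that
\[
h(h-a)\leq K^2+\frac K{2j+1}+\frac{2ja^2}K\qquad\text{for every }j\geq1.
\]
If $a\leq K/3$, the choice $2j+1=K/a$ gives $K^2+2a-a^2/K$. If $K/3<a\leq K/2$, the choice $j=1$ gives $K^2+K/3+2a^2/K$. If $a>K/2$, Theorem \ref{Main} gives $K^2+K$. In each case the bound is less than $K^2+2a$.

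We turn to the second inequality. By Theorem \ref{Main} we may assume $a^2>25n^2K$, so that $ah\geq2\kappa$. From (\ref{avg}) and (\ref{Boch}),
\[
[(\tr H)^2]\leq n[|H|^2]\leq nK[s^2]+O(1/T)\leq n^2\kappa^2+O(1/T).
\]
Together with (\ref{trace}), (\ref{mgf}) and (\ref{four}), this gives
\[
[Y^2]\leq(5n\kappa+\delta)^2+O(1/T).
\]
The form $\kappa g-E(w\otimes w)$ is nonnegative, so its trace is at least its value on the vector $\nabla f/a$. In other words,
\[
Es^2\leq(n-1)\kappa+\kappa\Big(1-\frac{|\nabla f|^2}{a^2}\Big)+\frac{EY^2}{a^2}.
\]
Average this and compare with Lemma \ref{Rate}. The middle term is absorbed because $ah\geq2\kappa$. Letting $T\to\infty$ and then $\delta\to0$ gives $h(h-a)\leq K^2+25n^2K^2/a^2$.
\end{proof}

\section{Surfaces and rigidity}\label{S4}

On a surface, the Bochner formula for a gradient also controls $Ric_f$ in the perpendicular direction. This leads to the following more general form of Theorem \ref{Surface}. The function
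\[
\phi(s)=s^2-as-1-\frac12\max(2a-s,0)^2
\]
is convex and negative at $0$. Denote its unique positive zero by $s_0$.

\begin{theorem}\label{Surface2}
If $n=2$, $Ric_f\geq-1$ and $|\nabla f|\leq a$, then $h\leq s_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Surface2}]
We may assume $\lambda_1=\lambda_1(\Delta_f)>0$. Let $U=\int_0^\infty p(o,\cdot,t)\,dt$ be the Green's function. On $M\setminus\{o\}$ put
\[
z=\nabla\log U,\qquad s=|z|,\qquad G=Hess(\log U),\qquad Y=\langle\nabla f,z\rangle.
\]
Since $Ric_f-df\otimes df\geq-(1+a^2)$, the local Cheng-Yau estimate \cite{Li,Wu} shows that $s$ is bounded outside $B_o(1)$.

We first choose cut-off functions. For $t\geq1$,
\[
P_t1_{B_o(R)}(o)\leq\min\big(1,\,Ce^{-\lambda_1t}\mu(B_o(R))^{1/2}\big).
\]
The weighted volume grows at most exponentially \cite{WW}, so $V(R)=\int_{B_o(R)}U\,d\mu$ is at most $C(1+R)$. Also $V(R)\to\infty$, because $P_t1=1$. Hence $V(R_i+1)/V(R_i)\to1$ for some $R_i\to\infty$. Let $\chi_i$ be $1$-Lipschitz, equal to $1$ on $\{2\leq r\leq R_i\}$, and zero outside $\{1\leq r\leq R_i+1\}$. In this proof, $[\,\cdot\,]_i$ denotes the mean with respect to $\chi_i^2U\,d\mu$. We have
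\[
\int_M|\nabla\chi_i|^2U\,d\mu=o(1)\int_M\chi_i^2U\,d\mu.
\]
Thus the test function $\chi_i\sqrt U$ gives
\begin{equation}\label{test}
h^2\leq[s^2]_i+o(1).
\end{equation}

Let $\dv W=\operatorname{div}W+\langle z-\nabla f,W\rangle$ be the divergence with respect to $U\,d\mu$. If $|W|\leq C(1+|G|)$ outside $B_o(1)$, integration by parts gives
\begin{equation}\label{parts}
\big|[\dv W]_i\big|\leq o(1)\big(1+[|G|^2]_i^{1/2}\big).
\end{equation}
The equation $\Delta_fU=0$ says that $\dv z=0$, or $\tr G=Y-s^2$. Consider the $C^1$ vector fields
\[
W_1=Gz+\tfrac12s^2z,\qquad W_2=s^2\nabla f-2Yz,\qquad W_3=-(s^2-2as)z.
\]
The Bochner formula and direct differentiation give
\begin{align*}
\dv W_1&=|G|^2+Ric_f(z,z),\\
\dv W_2&=s^2\Delta f-2Hess(f)(z,z)+s^2(Y-|\nabla f|^2),\\
\dv W_3&=-2s(s-a)g_1,
\end{align*}
where $g_1=G(z,z)/s^2$ when $z\neq0$. The first identity and (\ref{parts}) show that $[|G|^2]_i$ is bounded. Consequently $[\dv W]_i\to0$ for $W=W_1+W_2+W_3$.

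Let $z^\perp$ be perpendicular to $z$ and of the same length. As $Ric$ is a multiple of $g$,
\[
Ric_f(z,z)+s^2\Delta f-2Hess(f)(z,z)=Ric_f(z^\perp,z^\perp)\geq-s^2.
\]
Where $z\neq0$, write $Y=s(a-y)$ with $y\geq0$. Then $\tr G=-s(s-a+y)$, and $|G|^2\geq g_1^2+(\tr G-g_1)^2$. It follows that
\begin{align*}
\dv W&\geq2g_1^2+2g_1sy+s^2\big((s-a+y)^2+s(a-y)-a^2-1\big)\\
&\geq s^2\Big(s^2-as-1+(s-2a)y+\frac{y^2}2\Big)\geq s^2\phi(s).
\end{align*}
Where $z=0$, we have $\dv W=|G|^2\geq0$, so the same bound holds.

By convexity, $\phi(s)/(s-s_0)$ is positive and nondecreasing on $[0,\infty)$. Hence $Q(s)=s^2\phi(s)/(s^2-s_0^2)$ is nondecreasing, $Q(s_0)>0$, and
\[
s^2\phi(s)\geq Q(s_0)(s^2-s_0^2).
\]
Therefore $[s^2]_i\leq s_0^2+o(1)$, and (\ref{test}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Surface}]
For $a\leq1/\sqrt2$ we have $h_*=\frac12(a+\sqrt{a^2+4})\geq2a$. Thus $\phi(h_*)=0$ and $s_0=h_*$.
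\end{proof}

\begin{proof}[Proof of Corollary \ref{Rigid}]
Suppose that $a>0$ and $h=n-1+a$. Then $h(h-a)=(n-1)^2+(n-1)a$. This contradicts Theorem \ref{Bounded} if $n\geq3$, and Theorem \ref{Main} if $a>1$. If $n=2$ and $a\leq1$, then $\phi(1+a)=a>0$. So $s_0<1+a$, contradicting Theorem \ref{Surface2}.
\end{proof}

\section{$f$-harmonic functions}\label{S5}

We recall a form of the Laplacian comparison theorem. Suppose that $Ric_f\geq-K$, and let $\gamma:[0,d]\to M$ be a minimizing unit speed geodesic. Take a Lipschitz function $\varphi$ with $\varphi(0)=0$ and $\varphi(d)=1$. The second variation formula and one integration by parts show that the distance from $\gamma(0)$ satisfies
\begin{equation}\label{Lap}
\Delta_fd\leq\int_0^d\Big((n-1)(\varphi')^2+K\varphi^2-(\varphi^2)'(f\circ\gamma)'\Big)
\end{equation}
at $\gamma(d)$, in the barrier sense.

\begin{proof}[Proof of Theorem \ref{Gradient}]
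Put $K=n-1$ and $\Lambda=\frac43K+2a$. By \cite[Theorem 1.1]{MW}, the number $L=\sup_M|\nabla\log u|$ is finite. Fix $x\in M$ and let $d=d(x,\cdot)$.

In (\ref{Lap}), take $\varphi$ linear on the final segment of length $\ell=\min(d,1)$ and zero before it. Integrating the last term by parts, we get
\[
\Delta_fd\leq\frac{K+2a}\ell+\frac{K\ell}3\leq\frac\Lambda{\min(d,1)}.
\]
So $e^{-\Lambda d}$ is $f$-subharmonic outside $B_x(1)$. It tends to zero at infinity, and $u\geq e^{-L}u(x)$ on $B_x(1)$. The maximum principle gives $u\geq u(x)e^{-L-\Lambda d}$ on $M$. Since $x$ is arbitrary, we may exchange the two points to obtain
\begin{equation}\label{Harnack}
u\leq u(x)e^{L+\Lambda d}.
\end{equation}

Normalize $u(x)=1$ and let $\xi=\sqrt{1+d^2}$. In the sense of distributions, $\Delta_f\xi\leq\Lambda+1$, and so $\Delta_fe^{2\Lambda\xi}\leq(6\Lambda^2+2\Lambda)e^{2\Lambda\xi}$. For the diffusion started at $x$ and any stopping time $\sigma\leq t$, this and (\ref{Harnack}) yield
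\[
\log\E\,u(X_\sigma)^2\leq2L+2\Lambda+(6\Lambda^2+2\Lambda)t.
\]
In particular, the local martingale $u(X_t)$ is a martingale. As $x$ is arbitrary, $P_tu=u$.

Apply (\ref{RLS}) to $\min(u,i)$ and let $i\to\infty$; the gradients converge by interior parabolic estimates. By Jensen's inequality for the probability measure $up\,d\mu$,
\[
|\nabla u|^2(x)\leq2\kappa(t)P_t(u\log u)(x)\leq2\kappa(t)\log P_tu^2(x).
\]
Choose $t=1/2K$, so that $\kappa(t)\leq1.6K$. Taking the supremum over $x$ and using $1\leq K\leq\frac34\Lambda$, we find
\[
L^2\leq6.4K(L+\Lambda)+1.6(6\Lambda^2+2\Lambda)\leq4.8\Lambda L+16.8\Lambda^2.
\]
Hence $L\leq7.2\Lambda\leq15(K+a)$.
\end{proof}

\section{Potential of expanding Ricci solitons}\label{S6}

Let $(M,g,f)$ be an expanding gradient Ricci soliton with nonconstant $f$, normalized as in the introduction. It is known that $S>-\frac n2$; see \cite{PRS,Z}. Thus $u=\frac n2-f$ satisfies
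\[
\Delta u=S+\frac n2>0,\qquad|\nabla u|^2<u,\qquad\Delta_fu=u.
\]
For $\rho=2\sqrt u$ it follows that
\begin{equation}\label{rho}
|\nabla\rho|\leq1,\qquad\Delta_f\rho=\frac\rho2-\frac{|\nabla\rho|^2}\rho\geq\frac\rho2-\frac1\rho.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Potential}]
Let $m(r)=\max_{\partial B_o(r)}\rho$. Since $u$ is subharmonic, $m$ is nondecreasing. Since $|\nabla\rho|\leq1$, so is $r-m(r)$. Hence $m$ is continuous, and $r-m(r)$ has a limit $c\in(-\infty,\infty]$. By \cite[Theorem 1.5]{MW}, there is $b>0$ such that $m(r)\geq r/2$ for $r\geq b$.

Put $A=25(n+1)$ and $\Psi(r)=r+A/(r-b)$. We claim that
\begin{equation}\label{barrier}
\Psi(r)-m(r)\geq c\qquad\text{for all }r>b.
\end{equation}
This implies that $c$ is finite and $0\leq m(r)-(r-c)\leq A/(r-b)$. The theorem then follows from $-f=\frac14\rho^2-\frac n2$.

Suppose that (\ref{barrier}) fails. The function $\Psi-m$ tends to $\infty$ as $r\to b$ and to $c$ as $r\to\infty$. So it attains its minimum at some $R>b$, that is,
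\begin{equation}\label{touch}
m(r)\leq m(R)+\Psi(r)-\Psi(R)\qquad\text{for all }r>b.
\end{equation}
Set $\tau=R-b$ and $\eta=A/\tau^2$. Then $\Psi'(R)=1-\eta$ and $\Psi''(R)=2\eta/\tau$. As $m$ is nondecreasing, (\ref{touch}) forces $\eta\leq1$.

Choose $x\in\partial B_o(R)$ with $\rho(x)=m(R)$, and a minimizing unit speed geodesic $\gamma$ from $o$ to $x$. Following Calabi, let $\tilde r=b+d(\gamma(b),\cdot)$. This function is smooth near $x$, and $\tilde r\geq r$ with equality at $x$. Near $x$ we have
\[
\rho\leq m(\tilde r)\leq\rho(x)+\Psi(\tilde r)-\Psi(R),
\]
with equality at $x$. Therefore, at $x$,
\begin{equation}\label{max}
\Delta_f\rho\leq(1-\eta)\Delta_f\tilde r+\frac2\tau.
\end{equation}

For $R-\tau/2\leq t\leq R$, (\ref{rho}) and (\ref{touch}) give
\[
-(f\circ\gamma)'(t)\leq\frac12\rho(\gamma(t))\leq\frac12\rho(x)-\frac12(1-2\eta)(R-t).
\]
Apply (\ref{Lap}) with $K=\frac12$, taking $\varphi$ linear on this interval and zero before it. Since $\int(\varphi^2)'(R-t)\,dt=\int\varphi^2\,dt=\tau/6$, we obtain
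\[
\Delta_f\tilde r(x)\leq\frac{2(n-1)}\tau+\frac{\rho(x)}2+\frac{\eta\tau}6.
\]
Combining this with (\ref{rho}) and (\ref{max}) yields
\[
\frac{\eta\rho(x)}2\leq\frac1{\rho(x)}+\frac{2n}\tau+\frac{\eta\tau}6.
\]
But $\rho(x)\geq\tau/2$, so $A=\eta\tau^2\leq24(n+1)$. This contradicts the choice of $A$ and proves (\ref{barrier}).
\end{proof}

\end{document}
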